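\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Rn}{{\mathbf R}^n}
\newcommand{\ii}{{\bf i}}
\newcommand{\Hh}{\dot H^{\frac12}({\mathbf R}^n)}

\begin{document}

\title[On the Vega--Visciglia identities]
{A Short Proof of the Vega--Visciglia Identities for the Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vega and Visciglia found a family of space-time identities that recover the
$\dot H^{\frac12}$-norm of $f$ from the solution of
$\ii\partial_tu+\Delta u=0$, $u(0)=f$. We show that, once both factors of the
quadratic integrand are expanded in plane waves, these identities reduce to the
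fundamental theorem of calculus on straight lines. Neither the Morawetz
multiplier computation nor the large time asymptotics of $u$ is needed. The same
formula gives the lower bound for the local smoothing estimate.
\end{abstract}

\maketitle

We consider the free Schr\"odinger equation in any dimension $n\geq1$:
\begin{equation}\label{schr}
\ii\partial_tu+\Delta u=0,\qquad u(0)=f,\qquad (t,x)\in\R\times\Rn.
\end{equation}

By the work of Constantin and Saut \cite{CS}, Sj\"olin \cite{Sj} and Vega
\cite{V}, its solutions gain half a derivative locally in space:
\begin{equation}\label{smoothing}
\sup_{R>0}\frac1R\int_{-\infty}^\infty\int_{B_R}|\nabla u|^2\,dxdt
\leq C\|f\|_{\Hh}^2\qquad\forall f\in\Hh.
\end{equation}

Vega and Visciglia \cite{VV} showed that \eqref{smoothing} can be reversed, and
deduced this from a family of exact identities (theorem \ref{main} below). Their
proof of the identities has two parts. First, as in \cite{BRV}, the equation is
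multiplied by $\nabla\psi\cdot\nabla\bar u+\frac12\bar u\Delta\psi$ and
integrated by parts on a strip, which leaves boundary terms at $t=\pm T$. Then
the limits of these terms are found by applying to $u$ and to $\nabla u$ the
$L^2$ asymptotic formula for free waves, quoted from \cite{RS}. The extension to
short range potentials in \cite{VV2} follows the same scheme.

It is natural to ask whether one can do without these two steps. The aim of this
note is to replace both by a single computation, which rests on the equality
$$(\xi-\tfrac q2)\cdot A(\xi+\tfrac q2)+\tfrac14\,q\cdot Aq=\xi\cdot A\xi$$
for a symmetric matrix $A$. We begin with some conventions.

\vspace{0.1cm}

\noindent{\bf Notation.} We use the normalizations of \cite{VV}:
$$\hat f(\xi)=\int_{\Rn}e^{-2\pi\ii x\cdot\xi}f(x)\,dx,\qquad
\|f\|_{\Hh}^2=\int_{\Rn}|\xi||\hat f(\xi)|^2\,d\xi.$$
The space $\Hh$ is the completion of the Schwartz class ${\mathcal S}(\Rn)$ in
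this norm. We write $B_R=\{|x|<R\}$, $\partial_r$ for the radial derivative and
$D^2$ for the Hessian in $x$. For vectors and matrices we set
$a\cdot b=\sum a_jb_j$, with no conjugation, and $A:B=\sum A_{jk}B_{jk}$.

\vspace{0.2cm}

The following is the main theorem of \cite{VV}, with the same hypotheses.

\begin{thm}\label{main}
Let $\psi\in C^\infty(\Rn)$ be real and radial, and suppose that:
\begin{enumerate}
\item $\partial_r\psi$, $\partial_r^2\psi$ and $\partial_r^3\psi$ have at most
polynomial growth;
\item $\partial_r\psi$ has a finite limit $\psi'(\infty)$ as $|x|\to\infty$.
\end{enumerate}
Then for every $f\in{\mathcal S}(\Rn)$ the solution of \eqref{schr} satisfies
\begin{equation}\label{global}
\lim_{T\to\infty}\int_{-T}^T\int_{\Rn}
\Big[\nabla\bar u\cdot D^2\psi\,\nabla u-\frac14|u|^2\Delta^2\psi\Big]dxdt
=2\pi\psi'(\infty)\|f\|_{\Hh}^2.
\end{equation}
\end{thm}

\begin{remark}\label{improper}
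The hypotheses put no bound on $\Delta^2\psi$, so the integral in $x$ is
understood as the limit of the integrals over $B_R$. We prove that this limit
exists. It is the Lebesgue integral whenever the integrand is integrable.
\end{remark}

\begin{remark}
The proof uses only Fourier inversion, the divergence theorem, Fubini's theorem
and dominated convergence. It also applies to weights that are not radial (see
remark \ref{nonradial}).
\end{remark}

\begin{remark}
Our tool is the Wigner transform, whose transport along straight lines goes back
to \cite{W}. The idea of using it to pass from moment lemmas for the transport
equation to smoothing for \eqref{schr} is due to Lions and Perthame \cite{LP},
who obtained the identities corresponding to $\psi=|x|$ for $n\geq3$. It was
developed further in \cite{GMP}. (For the contents of these two papers we rely on
the accounts in \cite{VV}, \cite{VV2} and \cite{GMM}.) Lemma \ref{lines} below is
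an integrated form of the classical expression for the second moments of the
Wigner transform. Its analogue for $|u|^2$ with a scalar weight can be found in
\cite[Section 2]{BGNO}, where it is credited to Dendrinos, Mustata and Vitturi.
We claim no novelty for these tools. Our contribution is the observation that
they give all of theorem \ref{main}, in every dimension, in a few lines.
\end{remark}

The same lemma gives a quick proof of the application made in \cite{VV}, which is
an analogue of results of Agmon and H\"ormander \cite{AH}.

\begin{cor}\label{lower}
If $n\geq1$ and $u$ solves \eqref{schr} with $f\in\Hh$, then
$$\lim_{R\to\infty}\frac1R\int_{-\infty}^\infty\int_{B_R}|\partial_ru|^2\,dxdt
=\lim_{R\to\infty}\frac1R\int_{-\infty}^\infty\int_{B_R}|\nabla u|^2\,dxdt
=2\pi\|f\|_{\Hh}^2.$$
Hence the supremum in \eqref{smoothing} is at least $2\pi\|f\|_{\Hh}^2$, and
these limits vanish only for $f=0$.
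\end{cor}

Theorem \ref{main} is proved in section \ref{secmain}, and corollary \ref{lower}
in section \ref{secappl}. The estimate \eqref{smoothing} is used only for the
corollary.

\section{Proof of Theorem \ref{main}}\label{secmain}

The Wigner transform of $f\in{\mathcal S}(\Rn)$ is
$$W(x,\xi)=\int_{\Rn}e^{2\pi\ii x\cdot q}\,
\hat f(\xi+\tfrac q2)\,\overline{\hat f(\xi-\tfrac q2)}\,dq.$$
It is a partial Fourier transform of a Schwartz function of $(q,\xi)$. Hence
$W\in{\mathcal S}(\R^{2n})$, and Fourier inversion at $q=0$ gives
\begin{equation}\label{marginal}
\int_{\Rn}W(x,\xi)\,dx=|\hat f(\xi)|^2.
\end{equation}

\begin{lem}\label{lines}
Let $A(x)$ be a continuous field of real symmetric matrices with at most
polynomial growth, and let $u$ solve \eqref{schr} with $f\in{\mathcal S}(\Rn)$.
Then for every $T>0$
\begin{multline}\label{key}
\int_{-T}^T\int_{\Rn}
\Big[\nabla\bar u\cdot A\nabla u-\frac14A:D^2|u|^2\Big]dxdt\\
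=\pi\int_{\R^{2n}}\Big(\int_{-4\pi T}^{4\pi T}\xi\cdot A(x+s\xi)\xi\,ds\Big)
W(x,\xi)\,dxd\xi.
\end{multline}
\end{lem}

\noindent{\bf Proof.}
We have
$u(t,x)=\int e^{2\pi\ii x\cdot\eta-4\pi^2\ii t|\eta|^2}\hat f(\eta)\,d\eta$.
In the product $u\bar u$, write the two frequencies as $\xi+\frac q2$ and
$\xi-\frac q2$. This substitution preserves Lebesgue measure, and
$|\xi+\frac q2|^2-|\xi-\frac q2|^2=2\xi\cdot q$, so
$$|u(t,x)|^2=\int_{\R^{2n}}e^{2\pi\ii(x-4\pi t\xi)\cdot q}\,
\hat f(\xi+\tfrac q2)\,\overline{\hat f(\xi-\tfrac q2)}\,dqd\xi.$$
A gradient falling on $u$, on $\bar u$ or on $|u|^2$ inserts in this integral the
factor $2\pi\ii(\xi+\frac q2)$, $-2\pi\ii(\xi-\frac q2)$ or $2\pi\ii q$
respectively. The square bracket in \eqref{key} is therefore the same integral
with the factor
$$4\pi^2(\xi-\tfrac q2)\cdot A(x)(\xi+\tfrac q2)+\pi^2q\cdot A(x)q
=4\pi^2\,\xi\cdot A(x)\xi.$$
This does not depend on $q$, so the bracket equals
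$$4\pi^2\int_{\Rn}\xi\cdot A(x)\xi\;W(x-4\pi t\xi,\xi)\,d\xi.$$
Integrate over $(-T,T)\times\Rn$, replace $x$ by $x+4\pi t\xi$, and put
$s=4\pi t$. Fubini's theorem applies because $W$ is a Schwartz function, $A$
grows polynomially and $t$ is bounded.
\hfill$\Box$

\vspace{0.2cm}

\noindent{\bf Proof of theorem \ref{main}.}
Since $\psi$ is smooth and radial, its derivatives of order two and three grow at
most polynomially by (1), and $\nabla\psi$ is bounded by (2). For fixed $t$ the
function $\rho=|u(t)|^2$ belongs to ${\mathcal S}(\Rn)$, so the vector field in
$$D^2\psi:D^2\rho-\rho\,\Delta^2\psi
=\operatorname{div}\big(D^2\psi\,\nabla\rho-\rho\,\nabla\Delta\psi\big)$$
decays rapidly. By the divergence theorem,
$\int_{B_R}\rho\,\Delta^2\psi\,dx\to\int_{\Rn}D^2\psi:D^2\rho\,dx$ as
$R\to\infty$. Thus the double integral in \eqref{global} is the l.h.s. of
\eqref{key} with $A=D^2\psi$.

For this $A$ the integrand on each line is a derivative:
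$$\int_{-4\pi T}^{4\pi T}\xi\cdot D^2\psi(x+s\xi)\xi\,ds
=\xi\cdot\nabla\psi(x+4\pi T\xi)-\xi\cdot\nabla\psi(x-4\pi T\xi).$$
This is bounded in modulus by $2\|\nabla\psi\|_\infty|\xi|$. It tends to
$2\psi'(\infty)|\xi|$ as $T\to\infty$, because
$\nabla\psi(y)=\partial_r\psi(y)\,y/|y|$ and, for $\xi\neq0$, the direction of
$x\pm4\pi T\xi$ tends to $\pm\xi/|\xi|$. By dominated convergence and
\eqref{marginal}, the r.h.s. of \eqref{key} tends to
$$2\pi\psi'(\infty)\int_{\R^{2n}}|\xi|\,W(x,\xi)\,dxd\xi
=2\pi\psi'(\infty)\int_{\Rn}|\xi||\hat f(\xi)|^2\,d\xi.$$
This is \eqref{global}.
\hfill$\Box$

\begin{remark}\label{nonradial}
Let $\psi$ be real and smooth, not necessarily radial, with bounded gradient and
with polynomially bounded derivatives of order two and three. Assume that for all
$x,\xi$ the limit
$$\ell(\xi)=\lim_{s\to+\infty}\xi\cdot\nabla\psi(x+s\xi)$$
exists. It then equals $\lim_{s\to+\infty}\psi(x+s\xi)/s$, which does not depend
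on $x$ because $\psi$ is Lipschitz. The proof above gives \eqref{global} with
r.h.s.
$$\pi\int_{\Rn}\big(\ell(\xi)+\ell(-\xi)\big)|\hat f(\xi)|^2\,d\xi.$$
If $\psi$ is convex, the existence of $\ell$ is automatic by monotonicity.
\end{remark}

\section{Applications}\label{secappl}

The matrix in lemma \ref{lines} need not be a Hessian. We may therefore take it
compactly supported, and no tangential terms have to be estimated in the proof of
corollary \ref{lower}.

\begin{lem}\label{dilate}
Let $A$ be a smooth, compactly supported field of real symmetric matrices, and
let $u$ solve \eqref{schr} with $\hat f\in C_0^\infty(\Rn\setminus\{0\})$. Then
\begin{multline}\label{dil}
\lim_{R\to\infty}\frac1R\int_{-\infty}^\infty\int_{\Rn}
\nabla\bar u\cdot A\Big(\frac xR\Big)\nabla u\,dxdt\\
=\pi\int_{\Rn}\Big(\int_{-\infty}^\infty\xi\cdot A(s\xi)\xi\,ds\Big)
|\hat f(\xi)|^2\,d\xi.
\end{multline}
\end{lem}

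\noindent{\bf Proof.}
Let $A$ be supported in $B_L$, and apply \eqref{key} to $R^{-1}A(x/R)$. After
rescaling $s$, the inner integral on the right becomes
$$\int_{-4\pi T/R}^{4\pi T/R}\xi\cdot A\Big(\frac xR+s\xi\Big)\xi\,ds.$$
Its modulus is at most $2L\|A\|_\infty|\xi|$, since a line meets $B_L$ in a
segment of length at most $2L$. Let first $T\to\infty$ and then $R\to\infty$. By
dominated convergence and \eqref{marginal}, the r.h.s. of \eqref{key} tends to
that of \eqref{dil}.

On the left of \eqref{key}, the first term converges absolutely as $T\to\infty$
by \eqref{smoothing}. After two integrations by parts, the second term is bounded
uniformly in $T$ by
$$\frac C{R^3}\int_{-\infty}^\infty\int_{B_{LR}}|u|^2\,dxdt.$$
To estimate this we borrow a device from \cite{VV}. We have
$u=\sum_j\partial_jv_j$, where $v_j$ solves \eqref{schr} with the Schwartz datum
whose Fourier transform is $\xi_j\hat f/(2\pi\ii|\xi|^2)$. Applying
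\eqref{smoothing} to each $v_j$ shows that the last display is $O(R^{-2})$.
\hfill$\Box$

\vspace{0.2cm}

\noindent{\bf Proof of corollary \ref{lower}.}
Denote by $F^{\rm rad}(R)\leq F(R)$ the two quantities whose limits are to be
computed. By \eqref{smoothing}, their square roots are seminorms in $f$, bounded
by $C\|f\|_{\Hh}$ uniformly in $R$. By density we may thus assume that
$\hat f\in C_0^\infty(\Rn\setminus\{0\})$.

Given $\epsilon>0$, choose smooth functions $h_\pm:[0,\infty)\to[0,1]$ with
compact support such that $h_+=1$ on $[0,1]$, $h_-$ is supported in $(0,1)$, and
$|\int_0^\infty h_\pm(r)\,dr-1|\leq\epsilon$. Set
$$A_+(x)=h_+(|x|)\,{\rm Id},\qquad A_-(x)=h_-(|x|)\frac{x\otimes x}{|x|^2}.$$
The expression under the limit in \eqref{dil} is at least $F(R)$ for $A=A_+$, and
at most $F^{\rm rad}(R)$ for $A=A_-$. In both cases
$$\int_{-\infty}^\infty\xi\cdot A_\pm(s\xi)\xi\,ds
=2|\xi|\int_0^\infty h_\pm(r)\,dr.$$
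Lemma \ref{dilate} now gives
$$2\pi(1-\epsilon)\|f\|_{\Hh}^2\leq\liminf_{R\to\infty}F^{\rm rad}(R)
\leq\limsup_{R\to\infty}F(R)\leq2\pi(1+\epsilon)\|f\|_{\Hh}^2,$$
and we conclude by letting $\epsilon\to0$.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AH} S. Agmon and L. H\"ormander, {\em Asymptotic properties of solutions
of differential equations with simple characteristics}, J. Analyse Math. 30
(1976), 1--38.

\bibitem{BRV} J. A. Barcel\'o, A. Ruiz and L. Vega, {\em Some dispersive
estimates for Schr\"odinger equations with repulsive potentials}, J. Funct. Anal.
236 (2006), 1--24.

\bibitem{BGNO} J. Bennett, S. Guti\'errez, S. Nakamura and I. Oliveira, {\em A
phase-space approach to weighted Fourier extension inequalities},
arXiv:2406.14886.

\bibitem{CS} P. Constantin and J.-C. Saut, {\em Local smoothing properties of
Schr\"odinger equations}, Indiana Univ. Math. J. 38 (1989), 791--810.

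\bibitem{GMP} I. Gasser, P. A. Markowich and B. Perthame, {\em Dispersion and
moment lemmas revisited}, J. Differential Equations 156 (1999), 254--281.

\bibitem{GMM} F. Golse, N. J. Mauser and J. M\"oller, {\em Velocity averaging
lemmas: classical, quantum and semi-classical}, arXiv:2512.01529.

\bibitem{LP} P.-L. Lions and B. Perthame, {\em Lemmes de moments, de moyenne et
de dispersion}, C. R. Acad. Sci. Paris S\'er. I Math. 314 (1992), 801--806.

\bibitem{RS} M. Reed and B. Simon, {\em Methods of Modern Mathematical Physics
II}, Academic Press, 1975.

\bibitem{Sj} P. Sj\"olin, {\em Regularity of solutions to the Schr\"odinger
equation}, Duke Math. J. 55 (1987), 699--715.

\bibitem{V} L. Vega, {\em Schr\"odinger equations: pointwise convergence to the
initial data}, Proc. Amer. Math. Soc. 102 (1988), 874--878.

\bibitem{VV} L. Vega and N. Visciglia, {\em On the local smoothing for the
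Schr\"odinger equation}, Proc. Amer. Math. Soc. 135 (2007), 119--128.

\bibitem{VV2} L. Vega and N. Visciglia, {\em Asymptotic lower bounds for a class
of Schr\"odinger equations}, arXiv:0712.3648.

\bibitem{W} E. Wigner, {\em On the quantum correction for thermodynamic
equilibrium}, Phys. Rev. 40 (1932), 749--759.

\end{thebibliography}

\end{document}
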